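\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bed}{\mathsf{bed}^+}
\newcommand{\ved}{\mathsf{ved}^+}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\red}[2]{\xrightarrow{\,#1,\ #2\,}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNPpoly}{\mathsf{coNP}/\mathsf{poly}}

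\title{A Short Proof of the Kernelization Dichotomy\\ for Hitting Subgraphs under Structural Parameterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix a biconnected graph $H$, and consider the problem of deleting few vertices from a graph so as to destroy all its (induced) copies of $H$. Take as the parameter the size of a modulator to graphs in which $\ved$ or $\bed$, two relaxations of elimination distance, is at most a constant $\lambda\ge1$. Bougeret, Jansen, and Sau [ICALP 2024] proved that, assuming $\NP\not\subseteq\coNPpoly$, a polynomial kernel exists exactly when $H$ is a clique. We give a short proof of this dichotomy. One operation on hypergraphs, applied in $\lambda$ rounds, turns an instance of $K_t$-\textsc{Subgraph Hitting} into an instance of $t^{2^\lambda}$-\textsc{Hitting Set} in which the modulator is itself a hitting set. The sunflower lemma then gives the kernel. The argument needs no bound on blocking sets, no marking procedure, and no separate algorithm for solving the problem outside the modulator. It also lowers the degree of the kernel, and the bound on minimal blocking sets, from a tower of height $\lambda$ to $t^{2^\lambda}$.
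\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{kernel} for a parameterized problem replaces any instance, in polynomial time, by an equivalent one whose size is bounded in terms of the parameter. It is \emph{polynomial} if this bound is a polynomial~\cite{CyganEtAl,FlumGrohe}. For vertex-deletion problems the standard parameter is the solution size, which can be large even on graphs where the problem is easy. One therefore also asks for kernels in the size of a \emph{modulator}, that is, a vertex set $X$ such that $G-X$ has a simple structure.

For \textsc{Vertex Cover}, polynomial kernels are known when $G-X$ is a forest~\cite{JansenBodlaender}, has maximum degree two~\cite{MRS}, has bounded treedepth~\cite{BougeretSau}, or has bounded bridge-depth~\cite{BJS22}. For the problem of hitting connected minors, Jansen and Pieterse~\cite{JansenPieterse} treated modulators to bounded treedepth. Dekker and Jansen~\cite{DekkerJansen} and, recently, Bougeret, Brandwein, and Sau~\cite{BBS} obtained dichotomies governed by the elimination distance of Bulian and Dawar~\cite{BulianDawar}.

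The kernels for these depth parameters share a plan, whose recursive part goes back to Gajarsk\'y et al.~\cite{Gajarsky}. One first bounds the size of minimal \emph{blocking sets}, which are collections of extra demands that no optimal solution of $G-X$ can meet (see~\cite{HKP,GGH}). This bound allows most parts of $G-X$ to be discarded. The top layer of the remaining parts is then moved into the modulator, and the process is repeated.

Bougeret, Jansen, and Sau~\cite{BJS24} carried out this plan for $H$-\textsc{Subgraph Hitting} and $H$-\textsc{Induced Subgraph Hitting}. They introduced two parameters, $\ved_H$ and $\bed_H$, which count the rounds needed to destroy all copies of $H$. Vertices that lie in no copy are discarded for free, and in each round every component loses one vertex (for $\ved_H$) or one loosely attached $H$-free set (for $\bed_H$). The definitions are in Section~\ref{sec:overview}. Their main result is the following.

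\begin{theorem}[Bougeret, Jansen, and Sau~\cite{BJS24}]\label{thm:dichotomy}
Assume $\NP\not\subseteq\coNPpoly$. Fix a biconnected graph $H$, an integer $\lambda\ge1$, and $p\in\{\ved_H,\bed_H\}$. Then $H$-\textsc{Subgraph Hitting}, parameterized by the size of a given set $X$ with $p(G-X)\le\lambda$, has a polynomial kernel if and only if $H$ is a clique. The same holds for $H$-\textsc{Induced Subgraph Hitting}, with the induced versions of the two parameters.
\end{theorem}

Almost all of the difficulty lies in the kernel for cliques. Its proof in~\cite{BJS24} has three long parts: a tower-type bound on minimal blocking sets, a nested marking procedure with an exchange argument, and an exact algorithm for an annotated problem on $G-X$. We know of no other proof.

\paragraph{Our contribution.}
We prove Theorem~\ref{thm:dichotomy} without any of these three parts. The kernel that we obtain is also smaller. We write $\bed_t$ for $\bed_{K_t}$.

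\begin{theorem}\label{thm:kernel}
For all fixed $t\ge2$ and $\lambda\ge0$, the $K_t$-\textsc{Subgraph Hitting} problem, parameterized by the size of a given set $X$ with $\bed_t(G-X)\le\lambda$, has a kernel with $\Oh_{t,\lambda}\big(|X|^{t^{2^\lambda}}\big)$ vertices and edges.
\end{theorem}

This is Theorem~1.2 of~\cite{BJS24}, where the exponent is a tower of height $\lambda$. Our proof leaves the modulator unchanged and works from the bottom of the elimination process upwards. It regards the $t$-cliques as hyperedges and rewrites them, lowering the optimum by a known amount, until every hyperedge meets $X$. The optimum is then at most $|X|$, so the textbook kernel for \textsc{Hitting Set} applies. As a by-product, minimal blocking sets have at most $t^{2^\lambda}$ members (Corollary~\ref{cor:blocking}). This answers the request in~\cite[Section~8]{BJS24} for better bounds in terms of $\ved$ and $\bed$.

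Several ideas come from earlier work. Rewriting an instance so that its optimum changes by exactly one is the principle of the \emph{struction} of Ebenegger, Hammer, and de Werra~\cite{EHW} and of the \emph{vertex folding} of Chen, Kanj, and Jia~\cite{CKJ}. Our operation is a hypergraph relative of these, and we borrow the second name. Majumdar, Raman, and Saurabh~\cite{MRS} already used hyperedges to record the effect of deleted parts of $G-X$. Roots and pending components are from~\cite{BJS24}, as is the preference for a root vertex whenever it costs nothing. The lower bound uses the gadget of~\cite{BJS24}, and we only shorten that reduction. The separate lower bound for treedepth modulators~\cite[Theorem~1.3]{BJS24} is not part of the dichotomy and is not treated here.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} gives the definitions and the idea of the kernel, and Section~\ref{sec:prelim} collects simple facts. The core of the proof is Section~\ref{sec:folding}. The kernel is assembled in Section~\ref{sec:kernel}, using a routine for finding roots that is given in Section~\ref{sec:roots}. Section~\ref{sec:hardness} proves the lower bound and Theorem~\ref{thm:dichotomy}, and Section~\ref{sec:further} lists some questions. The only results used without proof are Propositions~\ref{prop:sunflower} and~\ref{prop:DvM}, both about \textsc{Hitting Set}.

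\section{Overview of the kernelization algorithm}\label{sec:overview}

\paragraph{Preliminaries.}
A graph is \emph{biconnected} if it is connected and has no cut vertex. A \emph{$t$-clique} is a set of $t$ pairwise adjacent vertices. Throughout, $H$ is a fixed connected graph with at least two vertices; for $H=K_1$ the problems are trivial. A \emph{copy} of $H$ is a subgraph isomorphic to $H$. In the induced setting, copies are required to be induced, in the problem and in Definition~\ref{def:bed} alike. The two settings coincide when $H$ is a clique.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$H$-\textsc{(Induced) Subgraph Hitting}\\
\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Question:} Is there a set of at most $k$ vertices meeting every copy of $H$ in $G$?
\end{minipage}}
\end{center}

A set meeting every copy is a \emph{solution}, and $\opt(G)$ is the minimum size of a solution. The \emph{core} $G^\circ$ is the subgraph of $G$ induced by the vertices that lie in a copy of $H$.

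\begin{definition}[roots, $\bed$, and $\ved$~\cite{BJS24}]\label{def:bed}
A \emph{root} of a connected graph $C$ is a non-empty set $T\subseteq V(C)$ such that $C[T]$ is connected and contains no copy of $H$, and every component of $C-T$ has exactly one neighbor in $T$. If $G$ contains no copy of $H$, then $\bed_H(G)=0$. Otherwise,
\[
\bed_H(G)=1+\max_{C}\ \min_{T}\ \bed_H(C-T),
\]
where $C$ ranges over the components of $G^\circ$ and $T$ over the roots of $C$. The parameter $\ved_H$ is defined by the same recursion, with $T$ ranging over single vertices.
\end{definition}

This is the recursion of~\cite{BJS24} with its three steps (discard the vertices in no copy, split into components, delete a root) written in one formula. Since $H$ is connected, each parameter equals its maximum over the components of $G$. Since a single vertex is a root, induction gives $\bed_H\le\ved_H$.

A \emph{hypergraph} $\HH$ is a family of non-empty subsets, called \emph{hyperedges}, of a finite ground set. Its \emph{rank} is the largest size of a hyperedge. A set \emph{hits} $\HH$ if it meets every hyperedge, and $\tau(\HH)$ is the minimum size of such a set. A set \emph{avoids} another if the two are disjoint.

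\paragraph{Warming up with \textsc{Vertex Cover}.}
Suppose that $t=2$ and $G-X$ is a matching, and let $ab$ be one of its edges. Every vertex cover pays for one of $a$ and $b$. It must pay for both exactly when it leaves out some neighbor $x\in X$ of $a$ and some neighbor $y\in X$ of $b$. So we may decrease $k$ by one and replace the edges at $a$ and $b$ by the hyperedges $\{x,a,b,y\}$, one for each such pair $x,y$. Once this is done for the whole matching, we have a hypergraph of rank at most four that is hit by $X$.

\paragraph{Paying for a hyperedge in advance.}
More generally, let $Z$ be a hyperedge of $\HH$. Every hitting set contains a vertex of $Z$, so we may pay for that vertex now and choose it later. We then look for a set $S$ such that $S\cup\{u\}$ hits $\HH$ for some $u\in Z$. This fails exactly when, for each $u\in Z$, there is a hyperedge $F_u\not\ni u$ that $S$ avoids. In other words, $S$ has to hit all unions $\bigcup_{u\in Z}F_u$. We obtain a new hypergraph whose optimum is smaller by one and whose rank is at most the square of the old rank.

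We have to pay for an unbounded number of hyperedges, but we can do so in $\lambda$ rounds. The hyperedges of one round lie in parts of $G-X$ that are linked to each other only at root vertices. As a result, a whole round still only squares the rank.

\section{Preliminaries for the kernel}\label{sec:prelim}

Until the end of Section~\ref{sec:roots} we have $H=K_t$, with $t\ge2$ fixed. Let $U\subseteq V(G)$ satisfy $\bed_t(G[U])\le\lambda$, where $\lambda\ge1$. In each component $C$ of $G[U]^\circ$, choose a root $T$ with $\bed_t(C-T)\le\lambda-1$. Lemma~\ref{lem:roots} will show how to do this in polynomial time. Let $v_1,\dots,v_m$ be the vertices of all these roots. If $v_j$ lies in the root $T$ of $C$, let $D_j$ be the union of the components of $C-T$ whose neighbor in $T$ is $v_j$. The sets $C_j=D_j\cup\{v_j\}$ are the \emph{pending components}. They partition the vertex set of $G[U]^\circ$.

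\begin{observation}[pending components]\label{obs:pending}
The following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $\bed_t(G[D_j])\le\lambda-1$ for every $j$.
\item A clique of $G$ that meets $D_j$ avoids $C_i$ for every $i\ne j$.
\item Every $t$-clique contained in $U$ meets some $D_j$, and is then contained in $C_j$.
\end{enumerate}
\end{observation}
\begin{proof}
Item (a) holds because $D_j$ is a union of components of $C-T$. Item (b) holds because $D_j$ has no neighbor other than $v_j$ in the induced subgraph $G[U]^\circ$. A $t$-clique contained in $U$ lies in one component of $G[U]^\circ$, but not inside its root. So it meets some $D_j$, and by (b) it lies in $C_j$.
\end{proof}

The next notation records that $c$ vertices of $U$ have been paid for in advance.

\begin{definition}\label{def:reduce}
For hypergraphs $\HH$ and $\HH'$ on the same ground set, a subset $U$ of the ground set, and an integer $c\ge0$, we write $\HH\red{U}{c}\HH'$ if
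\begin{enumerate}[label=(R\arabic*),nosep,leftmargin=3em]
\item from any hitting set of $\HH$ one can remove exactly $c$ vertices of $U$ and obtain a hitting set of $\HH'$, and
\item to any hitting set of $\HH'$ one can add at most $c$ vertices of $U$ and obtain a hitting set of $\HH$.
\end{enumerate}
\end{definition}

Three properties are immediate from the definition.

\begin{observation}\label{obs:reduce}
Suppose that $\HH\red{U}{c}\HH'$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\tau(\HH)=\tau(\HH')+c$.
\item If all hyperedges of $\A$ avoid $U$, then $\HH\cup\A\red{U}{c}\HH'\cup\A$.
\item If $\HH'\red{U'}{c'}\HH''$, then $\HH\red{W}{c+c'}\HH''$ for every $W\supseteq U\cup U'$.
\end{enumerate}
\end{observation}

\section{Folding and its properties}\label{sec:folding}

\subsection{One round of folding}

The following lemma pays for several hyperedges $Z_j$ at once. The hypergraph $\F_j$ holds the constraints that are local to $Z_j$. The constraints in $\E$ are shared, but they can touch $Z_j$ only at one vertex.

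\begin{lemma}[folding]\label{lem:fold}
Let $\HH=\E\cup\bigcup_{j\in J}\F_j$, and let $v_j\in Z_j\in\F_j$ for each $j\in J$. Suppose that, for each $j\in J$, the hyperedges of $\F_j$ avoid $Z_i$ for all $i\ne j$, and the hyperedges of $\E$ avoid $Z_j\setminus\{v_j\}$. Let $\HH'$ consist of all sets of the following two types:
\begin{enumerate}[label=(\Alph*)]
\item $\displaystyle\bigcup_{u\in Z_j}F_u$, where $j\in J$ and $u\notin F_u\in\F_j$ for each $u\in Z_j$;
\item $\displaystyle E\cup\bigcup_{j\in J:\,v_j\in E}F_j$, where $E\in\E$ and $v_j\notin F_j\in\F_j$ for each $j\in J$ with $v_j\in E$.
\end{enumerate}
Then $\HH\red{Z}{|J|}\HH'$, where $Z=\bigcup_{j\in J}Z_j$.
\end{lemma}
\begin{proof}
(R1) Given a hitting set of $\HH$, remove from it one vertex $u_j$ of each $Z_j$, and call the result $S$. The sets $Z_j$ are pairwise disjoint, so exactly $|J|$ vertices are removed. A hyperedge of $\F_j$ that does not contain $u_j$ contains no removed vertex, so $S$ meets it. In particular, $S$ meets the part $F_{u_j}$ of any set of type (A). Now consider a set of type (B). If $E$ contains no removed vertex, then $S$ meets $E$. If $E$ contains $u_j$, then $u_j=v_j$, and so $S$ meets $F_j$.

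(R2) Let $S$ hit $\HH'$. For each $j\in J$ there is a vertex $u_j\in Z_j$ such that $S\cup\{u_j\}$ hits $\F_j$. Indeed, otherwise each $u\in Z_j$ gives a hyperedge $F_u\in\F_j$ avoiding $S\cup\{u\}$, and their union is a set of type (A) avoiding $S$. Choose $u_j=v_j$ whenever this is possible. The set $S^+=S\cup\{u_j: j\in J\}$ hits every $\F_j$.

Suppose that $S^+$ avoids some $E\in\E$. For each $j\in J$ with $v_j\in E$ we have $u_j\ne v_j$, so by the choice of $u_j$ some $F_j\in\F_j$ avoids $S\cup\{v_j\}$. The union of $E$ and these sets $F_j$ is a set of type (B) avoiding $S$, a contradiction. Hence $S^+$ hits $\HH$.
\end{proof}

\subsection{Folding a graph of bounded \texorpdfstring{$\bed_t$}{bed}}

For $U\subseteq V(G)$, let $\K(U)$ be the hypergraph on $V(G)$ formed by the $t$-cliques of $G$ that meet $U$.

\begin{lemma}[no hyperedge is left inside $U$]\label{lem:main}
Fix $t\ge2$ and $\lambda\ge0$. Given a graph $G$ and a set $U\subseteq V(G)$ with $\bed_t(G[U])\le\lambda$, one can compute in polynomial time a hypergraph $\F$ and an integer $c$ such that $\K(U)\red{U}{c}\F$ and every hyperedge of $\F$
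\begin{enumerate}[label=(\roman*),nosep]
\item is a union of cliques of $\K(U)$,
\item is not contained in $U$, and
\item has at most $t^{2^\lambda}$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\lambda$. If $\lambda=0$, then $U$ contains no $t$-clique, and we take $\F=\K(U)$ and $c=0$. Let $\lambda\ge1$ and put $d=t^{2^{\lambda-1}}$, so that $d\ge t$. Compute the pending components $C_j=D_j\cup\{v_j\}$, for $1\le j\le m$, using Lemma~\ref{lem:roots}. By Observation~\ref{obs:pending}(a), the induction hypothesis applies to each $D_j$ and gives a pair $(\F_j,c_j)$. Let $\E$ be the set of cliques of $\K(U)$ that meet no $D_j$.

\emph{Combining the recursive calls.}
By Observation~\ref{obs:pending}(b) and by (i) for $\F_j$,
\begin{equation}\label{eq:local}
\text{the hyperedges of $\K(D_j)$ and of $\F_j$ avoid $C_i$ for all $i\ne j$.}
\end{equation}
We have $\K(U)=\E\cup\K(D_1)\cup\dots\cup\K(D_m)$. Replace $\K(D_j)$ by $\F_j$ for $j=1,\dots,m$ in turn. At step $j$ all the other hyperedges avoid $D_j$, so Observation~\ref{obs:reduce} gives
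\begin{equation}\label{eq:combined}
\K(U)\red{U}{c_1+\dots+c_m}\E\cup\F_1\cup\dots\cup\F_m .
\end{equation}

\emph{The hyperedges that remain inside $U$.}
By Observation~\ref{obs:pending}(c), no hyperedge of $\E$ is contained in $U$. Moreover,
\begin{equation}\label{eq:inside}
\text{if $F\in\F_j$ and $F\subseteq U$, then $v_j\in F\subseteq C_j$.}
\end{equation}
Indeed, by (i) such an $F$ is a union of $t$-cliques that lie in $U$ and meet $D_j$, so $F\subseteq C_j$. By (ii) we have $F\not\subseteq D_j$, so $v_j\in F$.

\emph{Folding.}
Let $J$ be the set of indices $j$ for which $\F_j$ has a hyperedge contained in $U$, and pick one such hyperedge $Z_j$ for each $j\in J$. By \eqref{eq:local}, \eqref{eq:inside}, and the definition of $\E$, Lemma~\ref{lem:fold} applies to $\E\cup\bigcup_{j\in J}\F_j$. Let $\HH'$ be the resulting hypergraph, and set
\[
\F=\HH'\cup\bigcup_{j\notin J}\F_j,\qquad c=c_1+\dots+c_m+|J|.
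\]
For $j\notin J$, the hyperedges of $\F_j$ avoid every $Z_i$ by \eqref{eq:local}. So \eqref{eq:combined} and Observation~\ref{obs:reduce} give $\K(U)\red{U}{c}\F$.

Property (i) is clear, since we only took unions. Properties (ii) and (iii) hold for the hyperedges of $\F_j$ with $j\notin J$, by the definition of $J$ and by induction. A set of type (A) includes $F_{v_j}$, which does not contain $v_j$ and hence, by \eqref{eq:inside}, is not contained in $U$. Its size is at most $|Z_j|\cdot d\le d^2$. A set of type (B) includes a $t$-clique $E\not\subseteq U$. This clique contains at most $t-1$ of the vertices $v_j$, so the set has size at most $t+(t-1)d\le d^2$. As $d^2=t^{2^\lambda}$, both (ii) and (iii) follow.

Finally, let $n=|V(G)|$. There are at most $n$ recursive calls, each with $\lambda-1$ in place of $\lambda$. The hypergraph on the right of \eqref{eq:combined} has at most $n^d$ hyperedges, and each new hyperedge is a union of at most $d$ of them. The running time is therefore polynomial for fixed $t$ and $\lambda$.
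\end{proof}

\subsection{A consequence for blocking sets}

This subsection is not needed for the kernel. Following~\cite{BJS24}, a \emph{blocking set} of $G$ is a family $\B$ of cliques of $G$, each with between $1$ and $t-1$ vertices, that is hit by no optimal solution of $G$.

\begin{corollary}\label{cor:blocking}
If $\bed_t(G)\le\lambda$, then every blocking set $\B$ of $G$ includes a blocking set with at most $t^{2^\lambda}$ members.
\end{corollary}
\begin{proof}
Extend each $B\in\B$ to a $t$-clique with its own set $X_B$ of new vertices, and let $X$ be the set of all new vertices. Apply Lemma~\ref{lem:main} to the extended graph with $U=V(G)$. Here $\K(U)$ consists of the $t$-cliques of $G$ and the sets $B\cup X_B$. Since $X$ hits $\F$, (R2) gives $\opt(G)\le c$. Applying (R1) to the union of $X$ and an optimal solution gives $c\le\opt(G)$. So $c=\opt(G)$.

If $\F$ were empty, then (R2) applied to the empty set would give an optimal solution hitting $\B$. So we can pick $F\in\F$. Let $\B'$ consist of the sets $B\in\B$ for which $X_B$ meets $F$; then $|\B'|\le|F|\le t^{2^\lambda}$. Suppose that an optimal solution $S$ hits $\B'$, and let $Y=\bigcup_{B\in\B\setminus\B'}X_B$. Then $S\cup Y$ hits $\K(U)$, and (R1) must remove all of $S$. Thus $Y$ meets $F$, contrary to the definition of $\B'$.
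\end{proof}

The quantity $\mathsf{mmbs}_t(G)$ of~\cite{BJS24} also counts families $\B$ that are minimal such that $\A\cup\B$ is blocking, for a given non-blocking family $\A$ of cliques. Every blocking subfamily of $\A\cup\B$ then includes $\B$, so the same bound holds for $\mathsf{mmbs}_t(G)$.

\section{A polynomial kernel for \texorpdfstring{$K_t$}{Kt}-\textsc{Subgraph Hitting}}\label{sec:kernel}

We use the standard kernel that follows from the sunflower lemma of Erd\H{o}s and Rado~\cite{ErdosRado}.

\begin{proposition}[\cite{FlumGrohe}; see also {\cite[Section~2.6]{CyganEtAl}}]\label{prop:sunflower}
Fix $d\ge1$. Given a hypergraph $\HH$ of rank at most $d$ and an integer $\ell\ge0$, one can compute in polynomial time a hypergraph $\HH^*$ of rank at most $d$, with $\Oh_d((\ell+1)^d)$ hyperedges, such that $\tau(\HH)\le\ell$ if and only if $\tau(\HH^*)\le\ell$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
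Let $(G,X,k)$ be an instance and put $d=t^{2^\lambda}$. Apply Lemma~\ref{lem:main} with $U=V(G)\setminus X$ to obtain $\F$ and $c$. Let $\HH$ consist of $\F$ and the $t$-cliques contained in $X$. Then $\HH$ has rank at most $d$, and $\opt(G)=\tau(\HH)+c$ by Observation~\ref{obs:reduce}. Every hyperedge of $\HH$ meets $X$, so $\tau(\HH)\le|X|$.

Put $\ell=k-c$. If $\ell<0$ or $\ell\ge|X|$, then the answer is known and we output a trivial instance. Otherwise, Proposition~\ref{prop:sunflower} gives a hypergraph $\HH^*$ with $\Oh_d(|X|^d)$ hyperedges such that $\opt(G)\le k$ if and only if $\tau(\HH^*)\le\ell$.

It remains to return to graphs, which we do with two standard gadgets. To build a graph $G_1$, start with the vertices covered by $\HH^*$ and no edges. For each $F\in\HH^*$, add a clique on new vertices $\{u_F:u\in F\}$ and join each $u_F$ to $u$. A vertex cover must take at least $|F|-1$ vertices of this clique, and $|F|-1$ suffice exactly when it contains a vertex of $F$. When all $|F|$ are taken, one of them, say $u_F$, can be traded for $u$. Hence the vertex cover number of $G_1$ is $\tau(\HH^*)+b$, where $b=\sum_{F\in\HH^*}(|F|-1)$.

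Obtain $G_2$ by extending each edge of $G_1$ to a $t$-clique with $t-2$ new vertices of its own. Every $t$-clique of $G_2$ contains an edge of $G_1$, and in a solution a new vertex can be traded for an end of its edge. Hence $\opt(G_2)=\tau(\HH^*)+b$. We output $G_2$, with modulator $V(G_2)$ and budget $\ell+b$. This graph has $\Oh_{t,\lambda}(|X|^d)$ vertices and edges.
\end{proof}

\section{Computing the roots}\label{sec:roots}

A graph may have exponentially many roots. We find a suitable one by guessing one of its vertices and cutting off everything that can be cut off.

\begin{lemma}\label{lem:roots}
Fix $t\ge2$ and $\lambda\ge0$. One can decide in polynomial time whether $\bed_t(G)\le\lambda$. If this holds and $\lambda\ge1$, one can also find, for each component $C$ of $G^\circ$, a root $T$ with $\bed_t(C-T)\le\lambda-1$.
\end{lemma}
\begin{proof}
We use induction on $\lambda$. For $\lambda=0$ we test whether $G$ has a $t$-clique. For $\lambda\ge1$ it suffices to find such a root in a given component $C$ of $G^\circ$, or to determine that there is none.

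Call $D\subseteq V(C)$ a \emph{branch} if $C[D]$ is connected, $D$ has exactly one neighbor in $C$, and $\bed_t(C[D])\le\lambda-1$. Every branch is a component of $C-v$ for some vertex $v$. So there are at most $|V(C)|^2$ candidates, and by induction we can list all branches in polynomial time.

Fix $r\in V(C)$, and let $D$ and $D'$ be distinct inclusion-maximal members of the family of branches not containing $r$. Suppose that they intersect or are joined by an edge. As $D'$ is connected and $D'\not\subseteq D$, it contains the unique neighbor of $D$. Symmetrically, $D$ contains the unique neighbor of $D'$. Then $D\cup D'$ has no neighbor, which is impossible because $C$ is connected and $r\notin D\cup D'$. So these maximal branches are pairwise disjoint and non-adjacent.

Let $T_r$ be the set of vertices of $C$ outside all of them, and note that $r\in T_r$. The components of $C-T_r$ are exactly these maximal branches. Hence each has exactly one neighbor in $T_r$, and $\bed_t(C-T_r)\le\lambda-1$. Also $C[T_r]$ is connected, since a path between two vertices of $T_r$ cannot both enter and leave a component of $C-T_r$. Thus $T_r$ is a root as required, provided that it contains no $t$-clique.

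Conversely, let $T$ be any root with $\bed_t(C-T)\le\lambda-1$, and let $r\in T$. Every component of $C-T$ is a branch not containing $r$. So $T_r\subseteq T$, and $T_r$ contains no $t$-clique. It is therefore enough to test $T_r$ for every $r\in V(C)$.
\end{proof}

\section{Hardness results}\label{sec:hardness}

We use the chain of copies of $H$ from~\cite[Section~7]{BJS24}. Reducing from \textsc{Hitting Set} instead of \textsc{CNF-SAT}, as is common for bounds of this kind (see~\cite{GGH}), removes the need for variable gadgets.

\begin{proposition}[Dell and van Melkebeek~\cite{DellMelkebeek}]\label{prop:DvM}
Let $d\ge2$ and $\varepsilon>0$. Unless $\NP\subseteq\coNPpoly$, no polynomial-time algorithm maps each question ``is $\tau(\HH)\le k$?'', where $\HH$ has $n$ vertices and rank at most $d$, to an equivalent instance of some fixed problem with $\Oh(n^{d-\varepsilon})$ bits.
\end{proposition}

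\begin{theorem}[\cite{BJS24}]\label{thm:hardness}
Let $H$ be biconnected and not a clique. Unless $\NP\subseteq\coNPpoly$, the $H$-\textsc{(Induced) Subgraph Hitting} problem has no polynomial kernel parameterized by the size of a given set $X$ with $\ved_H(G-X)\le1$.
\end{theorem}
\begin{proof}
We treat the induced and non-induced settings together. Choose distinct vertices $u,v,w$ of $H$ such that $u$ and $v$ are non-adjacent. Given a hypergraph $\HH$ with ground set $X$, we build a graph $G$, starting from the independent set $X$. For each hyperedge $F=\{x_1,\dots,x_s\}$, take a sequence
\[
Q_1,\ L_1,\ Q_2,\ L_2,\ \dots,\ L_{s-1},\ Q_s
\]
of new copies of $H$, called the \emph{pieces} of $F$. Identify the vertex $v$ of each piece with the vertex $u$ of the next one, and identify the vertex $w$ of $Q_i$ with $x_i$. Any two pieces of $G$ share at most one vertex, so every piece is an induced copy of $H$. Let $b=\sum_{F\in\HH}(|F|-1)$.

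\emph{We have $\ved_H(G-X)\le1$.}
In $G-X$ the pieces form disjoint chains, glued at single vertices. As $H$ is biconnected, any copy of $H$ in $G-X$ lies within one piece. Each $Q_i$ has lost a vertex, so the core of $G-X$ is induced by the pieces $L_i$. These are pairwise disjoint, and they are pairwise non-adjacent because $uv\notin E(H)$. Deleting one vertex from each of them leaves no copy of $H$.

\emph{We have $\opt(G)\ge\tau(\HH)+b$.}
Let $S$ be a solution, so that $S$ meets every piece. For each $F\in\HH$, the disjoint pieces $L_i$ force $S\setminus X$ to have at least $|F|-1$ vertices in the pieces of $F$. If $S$ avoids $F$, then the disjoint pieces $Q_i$ force at least $|F|$ such vertices. Hence adding to $S\cap X$ one vertex of each hyperedge that it avoids gives a hitting set of $\HH$ of size at most $|S|-b$.

\emph{We have $\opt(G)\le\tau(\HH)+b$.}
Let $Y\subseteq X$ hit $\HH$. For each hyperedge choose an index $q$ with $x_q\in Y$. From each $L_i$ select the vertex shared with $Q_i$ if $i<q$, and the vertex shared with $Q_{i+1}$ if $i\ge q$. Together with $Y$, these vertices form a set $S$ of size $|Y|+b$ that meets every piece.

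Suppose that $G-S$ has a subgraph $H'$ isomorphic to $H$. It does not fit inside one piece, since every piece has lost a vertex. Each $L_i-S$ shares at most one vertex with the other pieces, so by biconnectivity $H'$ uses no edge of any $L_i$. Thus all edges of $H'$ lie in pieces of the form $Q_i$. But $Q_i$ shares at most the vertex $x_i$ with the other pieces of this form, so $H'$ uses no edge of any $Q_i$ either. This contradiction shows that $S$ is a solution.

We conclude that $\tau(\HH)\le k$ if and only if $\opt(G)\le k+b$. A kernel with $\Oh(|X|^a)$ bits, for an integer $a\ge1$, would therefore contradict Proposition~\ref{prop:DvM} with $d=a+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Recall that $\bed_H\le\ved_H$. If $H$ is a clique, then Theorem~\ref{thm:kernel} applies for either choice of $p$. Its output is a valid instance for both, as the modulator is the whole vertex set. If $H$ is not a clique, then the instances in Theorem~\ref{thm:hardness} satisfy $p(G-X)\le1\le\lambda$, so there is no polynomial kernel.
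\end{proof}

\section{Further research}\label{sec:further}

\paragraph{The degree of the kernel.}
Each round of folding may square the rank, and we do not know whether this loss is necessary. In graphs of treedepth $\lambda$, minimal blocking sets have at most $\lambda^\lambda2^{\lambda^2}$ members~\cite[Section~4.3]{BJS24}, which for large $\lambda$ is better than Corollary~\ref{cor:blocking}. Can the exponent $t^{2^\lambda}$ in Theorem~\ref{thm:kernel} be replaced by $2^{\mathrm{poly}(t,\lambda)}$?

\paragraph{Folding for other problems.}
Lemma~\ref{lem:fold} holds for arbitrary hypergraphs, but our bound on the rank starts from obstructions of bounded size. It would be interesting to find a similar operation for the unbounded obstructions that arise when hitting minors~\cite{JansenPieterse,DekkerJansen,BBS}.

\end{document}
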